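\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newenvironment{proof}[1][Proof]{\par\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\par\medskip}
\numberwithin{equation}{section}

\begin{document}
\title{A SHORT PROOF OF LINEAR VARIANCE FOR THE LONGEST COMMON
SUBSEQUENCE WITH 2- AND 3-LETTER ALPHABETS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $L_n$ be the length of the Longest Common Subsequence (LCS) of two
independent i.i.d.\ words of length $n$. One word consists of fair bits. The
other contains, besides fair bits, a third letter $a$ which occurs with
probability $p$. Bonetto and Matzinger proved that the variance of $L_n$ is of
order $n$. We give a short, self-contained proof of their theorem, in the
explicit form $VAR[L_n]\geq p^3(1-p)n/4$ for every $n\geq1$. It uses only the
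Cauchy--Schwarz inequality and the effect of erasing one letter.
\end{abstract}

\section{Introduction}

The similarity of two strings, such as two pieces of DNA or of text, is often
scored by the length of their LCS. This is the largest length of a word that
can be obtained from each of them by erasing letters. To judge whether an
observed score is significant, one needs to know how much the score $L_n$ of
two independent random words $X=X_1\ldots X_n$ and $Y=Y_1\ldots Y_n$
fluctuates. Waterman \cite{W} conjectured that its variance grows linearly in
$n$. Bonetto and Matzinger \cite{BM} confirmed this when $Y$ is binary and $X$
uses an additional letter $a$. Their theorem is the subject of this note.

\medskip
{\footnotesize\noindent For example, let $X=0a110a$ and $Y=100101$. The
alignment
$$
\begin{array}{ccccccccc}
\_&0&\_&a&1&\_&1&0&a\\
1&0&0&\_&1&0&1&\_&\_
\end{array}
$$
shows the common subsequence $011$. An $a$ is never matched, so a longer one
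would have to be $0110$, which is not a subsequence of $Y$. Thus $L_6=3$.\par}
\medskip

We recall some earlier work. Chv\'atal and Sankoff \cite{CS} showed that
$E[L_n]/n$ converges, and Steele \cite{S} bounded the variance from above by a
multiple of $n$. Linear lower bounds have proved harder. Besides \cite{BM},
a basic case is that of strongly biased binary words, due to Lember and
Matzinger \cite{LM}.

The proof in \cite{BM} builds the binary part of $X$ by inserting bits at
random places, and shows that with high probability the score grows linearly
along the way. This requires minimal optimal alignments, a count of their
non-empty gaps, control of the long blocks of $Y$, and several large deviation
estimates. Houdr\'e and Liu \cite{HL} extended the method to larger alphabets.
The idea of bounding the variance through expected scores instead appears in
Lember, Matzinger and Torres \cite{LMT}.

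The closest work, and the simplest earlier proof known to me, is that of
Deslandes and Houdr\'e \cite[Section 4]{DH}.\footnote{My description of that
section is from memory. None of the proofs below relies on it.} They reduce the
problem to a lower bound on the expected gain from one more letter of $X$, and
they note that this letter can be matched with $Y_n$ whenever $Y_n$ is unused.
Our Lemmas \ref{cov} and \ref{last} are versions of these two steps, and the
credit for them is theirs. To finish, they return to random insertions and
minimal alignments, counting the non-empty gaps and discarding the long ones.

The present proof removes that whole stage. In its place, Lemma \ref{erase}
shows by a single double count that $Y_n$ can be spared with probability at
least $p$. The count itself is familiar: it is the self-bounding property of
Boucheron, Lugosi and Massart \cite{BLM}, normally used to bound fluctuations
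from above. Here it supplies the lower bound.

\section{Main result}

Fix $0<p<1$. The model is given by three conditions:
\begin{enumerate}
\item The letters $X_1,X_2,\ldots,Y_1,Y_2,\ldots$ are independent.
\item $P(X_i=a)=p$ and $P(X_i=0)=P(X_i=1)=(1-p)/2$ for every $i$.
\item $P(Y_i=0)=P(Y_i=1)=1/2$ for every $i$.
\end{enumerate}
Write $\ell(x,y)$ for the length of an LCS of the words $x$ and $y$, so that
$L_n=\ell(X,Y)$. The following is Theorem 2.1 of \cite{BM}, with an explicit
constant.

\begin{theorem}\label{main}
For every $n\geq1$,
\begin{equation}
VAR[L_n]\geq\frac{p^3(1-p)}{4}\,n.
\end{equation}
\end{theorem}

The order $n$ is the correct one. Resampling one of the $2n$ letters changes
$L_n$ by at most $1$, so Steele's form of the Efron--Stein inequality \cite{S}
gives $VAR[L_n]\leq n$.

\section{Proof of main theorem}

Let $X':=X_1\ldots X_{n-1}$ and $Y':=Y_1\ldots Y_{n-1}$. (These words are empty
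when $n=1$.) The proof concerns two slopes of the expected score:
\begin{align*}
\Delta_X&:=E[\ell(X,Y)]-E[\ell(X',Y)],\\
\Delta_Y&:=E[\ell(X',Y)]-E[\ell(X',Y')].
\end{align*}
The idea is that an $a$ in $X$ acts as a missing letter, and so costs
$\Delta_X$ on average. Hence $L_n$ is correlated with the number of $a$'s,
which has variance of order $n$.

\begin{lemma}\label{cov}
We have
$$VAR[L_n]\geq\frac{np}{1-p}\,\Delta_X^2.$$
\end{lemma}

\begin{proof}
If $X_i=a$, then erasing $X_i$ does not change the score. The other $n-1$
letters of $X$ form a word distributed like $X'$ and independent of $(X_i,Y)$.
Hence $E[L_n\mid X_i=a]=E[\ell(X',Y)]$, and
$$COV[L_n,\mathbf 1_{\{X_i=a\}}]
=p\,\bigl(E[L_n\mid X_i=a]-E[L_n]\bigr)=-p\,\Delta_X.$$
Let $N$ be the number of $a$'s in $X$. Summing over $i$ gives
$COV[L_n,N]=-np\,\Delta_X$. Since $VAR[N]=np(1-p)$, the Cauchy--Schwarz
inequality yields
$$(np\,\Delta_X)^2\leq VAR[L_n]\cdot np(1-p),$$
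which is the claim.
\end{proof}

The other ingredient is proved in the next section.

\begin{lemma}\label{slope}
We have $\Delta_X\geq p(1-p)/2$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{cov} and \ref{slope},
$$VAR[L_n]\geq\frac{np}{1-p}\cdot\frac{p^2(1-p)^2}{4}
=\frac{p^3(1-p)}{4}\,n,$$
as required.
\end{proof}

\section{Slope of the expected score}

Lemma \ref{slope} follows from two observations. The first is that $\Delta_X$
can be small only if $\Delta_Y$ is close to $1$.

\begin{lemma}\label{last}
We have
$$\Delta_X\geq\frac{1-p}{2}\,(1-\Delta_Y).$$
\end{lemma}

\begin{proof}
We always have $\ell(X,Y)\geq\ell(X',Y)$. If $X_n=Y_n$, then matching these
two letters gives $\ell(X,Y)\geq1+\ell(X',Y')$. Therefore
\begin{equation}\label{pointwise}
\ell(X,Y)-\ell(X',Y)\geq
\mathbf 1_{\{X_n=Y_n\}}\bigl(1+\ell(X',Y')-\ell(X',Y)\bigr).
\end{equation}
The last factor is a function of $(X',Y)$ with mean $1-\Delta_Y$, and
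$P(X_n=Y_n\mid X',Y)=(1-p)/2$. Taking expectations proves the lemma.
\end{proof}

The second is that $\Delta_Y$ is not close to $1$. Erasing any letter of $Y$
has the same expected cost as erasing the last one, and only matched letters
cost anything.

\begin{lemma}\label{erase}
We have
$$\Delta_Y\leq\frac{E[\ell(X',Y)]}{n}\leq1-p.$$
\end{lemma}

\begin{proof}
Let $Y^{(j)}$ be the word $Y$ with its $j$-th letter erased. Take any LCS of
$X'$ and $Y$, together with a set of $\ell(X',Y)$ positions of $Y$ which spell
it. Erasing $Y_j$ removes one letter from this common subsequence if $j$ is in
the set, and leaves it intact otherwise. Hence
\begin{equation}\label{count}
\sum_{j=1}^n\bigl(\ell(X',Y)-\ell(X',Y^{(j)})\bigr)\leq\ell(X',Y).
\end{equation}
Each pair $(X',Y^{(j)})$ is distributed like $(X',Y')$, so every term of the
sum has mean $\Delta_Y$. This gives the first inequality. For the second,
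$\ell(X',Y)$ is at most the number of letters of $X'$ other than $a$, which has
mean $(n-1)(1-p)$.
\end{proof}

{\footnotesize\noindent To illustrate (\ref{count}), let $X'=1a00$ and
$Y=01011$. The score is $2$, attained by $Y_2Y_3=10$, so only erasing $Y_2$ or
$Y_3$ can lower it. In fact the five erasures give the scores $2,2,1,2,2$, and
the total loss is $1\leq2$.\par}
\medskip

\begin{proof}[Proof of Lemma \ref{slope}]
Lemma \ref{erase} gives $1-\Delta_Y\geq p$. Substitute this in Lemma
\ref{last}.
\end{proof}

The proof of Theorem \ref{main} is now complete.

\section{Bounds for other alphabets}

The same argument covers any finite alphabet and non-uniform letters. Let $X$
and $Y$ be independent i.i.d.\ words, and let $B$ be the set of values that
$Y_1$ takes with positive probability. Suppose that
$$p:=P(X_1\notin B)>0\qquad\text{and}\qquad r:=\min_{b\in B}P(X_1=b)>0.$$
Treat every letter outside $B$ as an $a$. Lemmas \ref{cov} and \ref{erase} then
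hold with the same proofs. In (\ref{pointwise}) the last factor is
non-negative, because erasing one letter lowers the score by at most $1$, and
$P(X_n=Y_n\mid X',Y)\geq r$. Thus $\Delta_X\geq r(1-\Delta_Y)\geq rp$, and for
every $n\geq1$,
\begin{equation}
VAR[L_n]\geq\frac{r^2p^3}{1-p}\,n.
\end{equation}
In the model of \cite{HL} there are $m$ equally likely common letters, so
$r=(1-p)/m$. We recover their Theorem 1 with the constant $p^3(1-p)/m^2$.

\end{document}
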